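\documentclass[11pt]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\thesection-\arabic{equation}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\M}{\mathbb{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Bun}{\mathrm{Bun}}
\newcommand{\Bh}{\widehat{\mathrm{Bun}}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\End}{End}
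\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\gr}{gr}

\title{\bf Isospectral Hamiltonians and differential operators on moduli of bundles with level structure: the non-critical case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study twisted differential operators, at a non-critical level, on the moduli stack of $G$-bundles with level structure on a smooth projective curve. We prove that every global operator comes from a unique endomorphism of an induced module over the affine Lie algebra. This holds in every genus and for every level group whose cotangent stack has the expected dimension. It settles a conjecture of Fedorov \cite{Fed}, up to one necessary amendment of its statement. The proof gives a Beilinson--Bernstein theorem: the global operators on the scheme of formally trivialized bundles form the completed enveloping algebra. For level structures along a divisor we also compute the algebra of global operators. It is generated by truncated currents and by explicit quantum Hamiltonians, whose form resembles the Toeplitz relation between isomonodromic Hamiltonians and spectral invariants used in \cite{MA}.
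\end{abstract}

\tableofcontents

\section{Introduction}
Let $G$ be a simple, simply connected complex group and let $\Bun_G$ be the stack of $G$-bundles on a smooth projective curve of genus $g$. It carries sheaves $\D_k$ of twisted differential operators, indexed by a level $k\in\C$. For $g\geq 2$ their global sections are well understood. At the critical level $k=-h^\vee$ they quantize the Hitchin system \cite{BD}, and at the other levels they are constant. The higher cohomology was studied by E.~Frenkel and C.~Teleman \cite{FT}.

The situation changes when the bundles carry a deep level structure. The semiclassical limit then involves connections with irregular singularities, and their isomonodromic deformations \cite{JMU} give rise to operators that survive at non-critical levels. The first example is the Casimir connection, whose relation to isomonodromy was found by P.~Boalch \cite{Boa}. R.~Fedorov \cite{Fed} constructed such operators from endomorphisms of a module induced from the level subalgebra. He conjectured \cite[\S2.7]{Fed} that, at every non-critical level, all global operators arise in this way. He stated this for a particular level group on $\mathbb{P}^1$ and expected the same for other level groups. He also left two local questions. His construction inverts the roots of the leading coefficient, and he did not know how to characterize the endomorphisms without denominators. Moreover, he did not treat the most natural level subalgebra $z^n\g[[z]]$.

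\medskip

Two approaches have been developed since. The first one uses free fields, as in \cite{Fed}. Its strongest form is due to J.~Sun \cite[Theorem 3.6, Proposition 4.1]{Sun}, who determined the operators commuting with the affine action for the subalgebra $z^n\g[[z]]$, after base change to a regular semisimple big cell. This result is local and allows denominators. The second approach fixes the irregular type and quantizes the corresponding orbits or moduli spaces, for the trivial bundle on $\mathbb{P}^1$ \cite{FR,CFRW,CRY}. Neither approach gives an upper bound for the global operators on the whole stack. To our knowledge, the conjecture has remained open.

\medskip

Our local result is related to the comparison of isomonodromic and isospectral deformations by O.~Marchal and M.~Alameddine \cite{MA}, which builds on \cite{BHH}. At a pole of order $n$ of an $\mathfrak{sl}_2$ connection there are $n-1$ irregular times. In suitable coordinates their Hamiltonians are spectral invariants. These are obtained from $n-1$ consecutive coefficients of the determinant of the Lax matrix by inverting a lower-triangular Toeplitz matrix, and this inversion is the source of the denominators. Our Hamiltonians quantize a similar Toeplitz product, without inverting the matrix. This is possible for any $G$, with no ordering ambiguity and no dependence on the level. The same Toeplitz system shows that no later coefficient can be quantized when $k\neq -h^\vee$. We obtain the full endomorphism algebra for $z^n\g[[z]]$, without localization (Theorem \ref{TheoLocal}).

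The main result is Theorem \ref{TheoMain}. It identifies global operators with local endomorphisms on any curve, for any level group satisfying a dimension condition, and it also computes the higher cohomology. The condition always holds for $g\geq2$, and it holds for Fedorov's level groups. His conjecture follows with one amendment: his bundles are also framed at infinity, and this framing contributes a factor $U(\g)$ which is absent from the original statement (Corollary \ref{CoroFedorov}). For level structures along a divisor, the two theorems together give a basis of the algebra of global operators (Corollary \ref{CoroExplicit}).

The global proof has two steps. We first show that localizing a module $M$ and taking cohomology can only produce copies of $M$, with multiplicities that do not depend on $M$. We then compute these multiplicities in the case of simple poles, using the Hitchin fibration. Lie algebra complexes on moduli of bundles were used in a similar way in \cite{Tel,FT}. The obstruction used in the second step goes back to N.~Hitchin \cite{Hit}.

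\section{Level groups, bundles and differential operators}

\subsection{Affine Lie algebra and induced modules}
Let $\g$ be the Lie algebra of $G$, $\mathfrak{t}$ a Cartan subalgebra, $\ell$ the rank and $h^\vee$ the dual Coxeter number. We normalize the invariant form so that long roots have square length $2$, and we fix an orthonormal basis $(J_a)$ of $\g$. Let $P_1,\dots,P_\ell$ be homogeneous generators of $\C[\g]^G$, of degrees $2=d_1<d_2\leq\dots\leq d_\ell$, with $P_1(A)=\frac12(A,A)$. We write $\mathcal{Z}$ for the centre of $U(\g)$.

Let $X$ be a smooth connected projective curve of genus $g$, with canonical bundle $\omega$. We fix distinct points $x_1,\dots,x_s$, $s\geq1$, with formal coordinates $z_\nu$, and we call $Y$ their complement. Set
\[
L\g=\bigoplus_{\nu}\g((z_\nu)),\qquad G_O=\prod_\nu G[[z_\nu]].
\]
The affine algebra $\hat\g=L\g\oplus\C\mathbf{c}$ is defined by the cocycle $\sum_\nu\Res(d\xi_\nu,\eta_\nu)$, and $U_k=U(\hat\g)/(\mathbf{c}-k)$. A $U_k$-module is \emph{smooth} if each vector is killed by $\bigoplus_\nu z_\nu^N\g[[z_\nu]]$ for some $N$. \textbf{Unless stated otherwise, we assume $k\neq-h^\vee$.} The Sugawara operators $L_m$ at each marked point then act on smooth modules, and $[L_m,bz^j]=-j\,bz^{j+m}$ for $b\in\g$.

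\begin{definition}[Level groups]
For an effective divisor $D=\sum_\nu n_\nu x_\nu$, let $K_D\subset G_O$ be the subgroup of elements congruent to $1$ modulo $z_\nu^{n_\nu}$ for every $\nu$. A \emph{level group} is a closed connected subgroup $K\subset G_O$ containing some $K_D$. If $\mathfrak{k}$ is its Lie algebra, we set
\begin{equation}
\M_K=U_k/U_k\mathfrak{k},\qquad \A_K=(\M_K)^{\mathfrak{k}}=\End_{\hat\g}(\M_K)^{\mathrm{op}}.
\end{equation}
We write $\one$ for the generator of $\M_K$, and $\M_K^{\leq m}$ for the Poincar\'e--Birkhoff--Witt (PBW) filtration by order.
\end{definition}

\subsection{Bundles and localization}
The following facts are standard, see \cite{BD}, \cite[Chapter 18]{FBZ} and \cite{LS}. The stack $\Bun_G$ is smooth and connected. Its Picard group is generated by a line bundle $\cL$ such that $\cL^{-2h^\vee}$ is the determinant of cohomology of the adjoint bundle. Bundles $\cP$ with a formal trivialization at each $x_\nu$ form a scheme $\Bh$, which is a $G_O$-torsor over $\Bun_G$. The loop group acts on $\Bh$, and $\hat\g$ acts on the pull-back of $\cL$ with $\mathbf{c}=1$.

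This action is infinitesimally transitive. The kernel of the map from $\cO\,\hat\otimes\,\hat\g$ to the Atiyah algebra of $\cL$ is the sheaf of Lie algebras
\[
\cG=\mathrm{pr}_*\big(\ad\cP|_{Y\times\Bh}\big).
\]
It is quasi-coherent, flat and equivariant under the loop group. It acts $\cO$-linearly on $\cO\otimes M$ for every smooth module $M$. The \emph{localization} $\Delta(M)$ is the sheaf of coinvariants, on which $\hat\g$ acts diagonally.

Let $\Bun_K=[\Bh/K]$, and let $\D_k$ be its sheaf of differential operators twisted by $\cL^k$. The pull-back of $\D_k$ to $\Bh$ is $\Delta(\M_K)$, and operators of order at most $m$ correspond to the image $\Delta^{\leq m}$ of $\cO\otimes\M_K^{\leq m}$. Global operators are always understood to have finite order. Accordingly we set
\[
H^i(\Bun_K,\D_k)=\varinjlim_m H^i(\Bun_K,\D_k^{\leq m}),\qquad
H^i(\Bh,\Delta(\M_K))=\varinjlim_m H^i(\Bh,\Delta^{\leq m}).
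\]
The map $v\mapsto1\otimes v$ is a morphism of $\hat\g$-modules
\begin{equation}\label{iota}
\iota:\M_K\to H^0(\Bh,\Delta(\M_K)).
\end{equation}
On $K$-invariants it gives the algebra homomorphism $\A_K\to H^0(\Bun_K,\D_k)$ considered by Fedorov.

\subsection{Admissible level groups}
\begin{definition}
A level group $K$ is \emph{admissible} if, for every $j$, the points of $\Bun_K$ whose automorphism group has dimension at least $j$ form a substack of codimension at least $j$. Equivalently, $T^*\Bun_K$ has the expected dimension $2\dim\Bun_K$.
\end{definition}

\begin{lemma}\label{LemmaCodim}
Let $\deg D\geq\max(1,2-g)$.
\begin{enumerate}
\item For $j\geq1$, the locus in $\Bun_G$ where $h^0(\ad\cP(-D))\geq j$ has codimension at least $j+\deg D+g-2$.
\item Every level group contained in $K_D$ is admissible. If $g\geq2$, every level group is admissible.
\item $\Bun_G$ has quasi-compact open substacks whose complements have arbitrarily large codimension.
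\end{enumerate}
\end{lemma}

\begin{proof}
The Harder--Narasimhan stratum of type $\mu$ is of finite type and has codimension
\[
\sum_{\langle\alpha,\mu\rangle>0}\big(\langle\alpha,\mu\rangle+g-1\big),
\]
where $\alpha$ runs over the roots \cite[\S10]{AB}. This proves (3). Each summand is non-negative, because $\mu$ is integral when $g=0$.

On this stratum, $\ad\cP$ is an iterated extension of semistable bundles with slopes $0$ and $\langle\alpha,\mu\rangle$. A semistable bundle of rank $r$ and slope $\sigma$ has no sections if $\sigma<0$. If $\sigma\geq0$, twisting down by $\lfloor\sigma\rfloor+1$ points shows that $h^0\leq r(\sigma+1)$. Hence
\[
h^0(\ad\cP(-D))\leq\sum_{\langle\alpha,\mu\rangle\geq\deg D}\big(\langle\alpha,\mu\rangle-\deg D+1\big).
\]
Comparing the two sums gives (1).

If $K\subset K_D$, the infinitesimal automorphisms of a point of $\Bun_K$ lie in $H^0(\ad\cP(-D))$, so $K$ is admissible by (1). For $g\geq2$ the group $G_O$ is admissible \cite{BD,Gin}, and so are all smaller level groups.
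\end{proof}

\section{Hitchin Hamiltonians and Dolbeault cohomology}
This section states the three results from the literature on which our proofs rely.

Consider first one marked point, with coordinate $z$. For $n\geq1$, write $\M_n$ and $\A_n$ for the objects attached to $\mathfrak{k}=z^n\g[[z]]$. The residue pairing identifies $\gr\M_n$ with the polynomial functions of
\begin{equation}\label{Higgs}
\phi=z^{-n}A(z)\,dz,\qquad A(z)=\sum_{j\geq0}A_jz^j\in\g[[z]].
\end{equation}
The symbol of $bz^{n-1-j}$ is $(b,A_j)$. We expand the invariant polynomials and their gradients as
\begin{equation}
P_i(A(z))=\sum_{j\geq0}P_{i,j}z^j,\qquad \nabla P_i(A(z))=\sum_{j\geq0}C_{i,j}z^j.
\end{equation}

\begin{theorem}[Critical centre, \cite{FF} and {\cite[\S4.3]{Fre}}]\label{TheoFF}
At the level $k=-h^\vee$, the algebra $\A_n$ contains pairwise commuting elements $S_{i,j}$, $1\leq i\leq\ell$, $j\geq0$, of order $d_i$ and with symbols $P_{i,j}$. They are invariant under the adjoint action of $G[[z]]$.
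\end{theorem}

Next, let $D$ be a divisor of even degree at least $4$. Let $\mathcal{M}$ be the stack of pairs $(\cP,\phi)$ with $\phi\in H^0(\ad\cP\otimes\omega(D))$. The Hitchin map is
\[
\chi=(P_i(\phi))_i:\mathcal{M}\to\mathcal{H}=\bigoplus_iH^0\big(X,\omega(D)^{d_i}\big).
\]

\begin{theorem}[Generic Hitchin fibres, \cite{Fal,DG} and {\cite[\S4]{Ngo}}]\label{TheoHitchin}
The map $\chi$ has a section. Over a dense open subset of $\mathcal{H}$ it is smooth, and each fibre has the following properties.
\begin{enumerate}
\item It is the quotient of an abelian variety $B$ by the trivial action of a finite group, and its Higgs fields are everywhere regular.
\item The cameral cover $\tilde X\to X$ is smooth and connected. The pull-back of $\cP$ to $\tilde X$ has a canonical Borel reduction containing $\phi$. The associated line bundles $L_\alpha$, indexed by the roots, define a finite map $B\to\prod_\alpha\mathrm{Pic}(\tilde X)$.
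\end{enumerate}
\end{theorem}

Finally, the sheaf of $p$-forms on $\Bh$ is $\Omega^p=\Lambda^p\,\mathrm{pr}_*(\ad\cP\otimes\omega|_Y)$.

\begin{theorem}[Dolbeault cohomology, \cite{FGT}]\label{TheoFGT}
The algebra $\bigoplus_{p,q}H^q(\Bh,\Omega^p)$ is freely generated by one copy of $\cO(Y)$ in bidegree $(p,q)=(d_i-1,d_i-1)$ and one copy of $\omega(Y)$ in bidegree $(d_i,d_i-1)$, for each $i$. In particular $H^q(\Bh,\Omega^p)=0$ for $q>p$.
\end{theorem}

We use Theorem \ref{TheoFGT} only for cohomology in positive degrees. The results on global operators do not depend on it.

\section{Quantum Hamiltonians and the local algebra}

\subsection{Expression of the Hamiltonians}
Let $\g_n=\g[z]/z^n\g[z]$. Since $z^n\g[[z]]$ is an ideal of $\g[[z]]$, the algebra $\A_n$ contains $U(\g_n)$.

The currents $bz^{n-1-j}$ and $b'z^{n-1-j'}$ commute in $\g_n$ whenever $j+j'\leq n-2$. Let $f$ be a polynomial in the coordinates of the $A_j$ such that the indices $j$ in each monomial add up to at most $n-2$. Replacing $(b,A_j)$ by $bz^{n-1-j}$ then defines an element $\hat f\in U(\g_n)$, independently of any ordering. This applies to $C_{i,j}^a:=(J_a,C_{i,j})$ for $j\leq n-2$.

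\begin{definition}[Quantum Hamiltonians]\label{DefH}
For $1\leq i\leq\ell$ and $0\leq r\leq n-2$, we define $H_{i,r}\in\M_n$ by
\begin{equation}\label{Toeplitz}
\begin{pmatrix}H_{i,0}\\H_{i,1}\\\vdots\\H_{i,n-2}\end{pmatrix}
=\sum_a
\begin{pmatrix}
J_az^{-1}&0&\dots&0\\
J_az^{-2}&J_az^{-1}&&\vdots\\
\vdots&\ddots&\ddots&0\\
J_az^{1-n}&\dots&J_az^{-2}&J_az^{-1}
\end{pmatrix}
\begin{pmatrix}\hat C^a_{i,0}\one\\\hat C^a_{i,1}\one\\\vdots\\\hat C^a_{i,n-2}\one\end{pmatrix}.
\end{equation}
\end{definition}

\begin{proposition}\label{PropH}
At every level, $H_{i,r}$ belongs to $\A_n$. Its symbol differs from $P_{i,n+r}$ by a polynomial in $A_0,\dots,A_{n-1}$.
\end{proposition}

\begin{proof}
Let $\xi=bz^{n+q}$ with $q\geq0$. It kills $U(\g_n)\one$. Its bracket with $J_az^{-1-u}$ has no central term for $u\leq n-2$. Therefore
\[
\xi H_{i,r}=\sum_{u=0}^r\sum_a\big([b,J_a]z^{n-1-(u-q)}\big)\hat C^a_{i,r-u}\one.
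\]
The terms with $u<q$ vanish. The others add up to $\hat f\one$, where
\[
f=\sum_{u=q}^r\big([b,C_{i,r-u}],A_{u-q}\big).
\]
This is the coefficient of $z^{r-q}$ in $(b,[\nabla P_i(A(z)),A(z)])$, which is zero because $P_i$ is invariant.

The symbol of $H_{i,r}$ is $\sum_{u=0}^r(A_{n+u},C_{i,r-u})$. Write $A=A'+z^nA''$ with $\deg A'<n$. The last claim follows from $P_i(A)=P_i(A')+z^n(\nabla P_i(A'),A'')+O(z^{2n})$.
\end{proof}

\subsection{The algebra of endomorphisms}
\begin{theorem}[Structure of the local algebra]\label{TheoLocal}
For $n\geq1$ and $k\neq-h^\vee$, the graded algebra of $\A_n$ is the polynomial ring
\begin{equation}\label{grA}
\gr\A_n=\C[A_0,\dots,A_{n-1}]\,\big[P_{i,j}\,:\,1\leq i\leq\ell,\ n\leq j\leq2n-2\big].
\end{equation}
Thus $\A_n$ is a free $U(\g_n)$-module, with a basis given by the ordered monomials in the $H_{i,r}$.
\end{theorem}

\begin{proof}
Proposition \ref{PropH} shows that $\gr\A_n$ contains the right-hand side. The opposite inclusion and the algebraic independence of the generators are proved in Appendix \ref{AppLocal}.
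\end{proof}

The following consequence is known \cite[\S4.3]{Fre}. We derive it here because it is the link between the local and the global problem.

\begin{corollary}\label{CoroCentre}
Every endomorphism $\zeta$ of the identity functor of the category of smooth $U_k$-modules is a scalar.
\end{corollary}

\begin{proof}
Assume first that $s=1$, and take $n\geq2$. Grade $\M_n$ by the total power of $z$. The vector $L_0\one$ lies in $\A_n$, and its symbol is a non-zero multiple of $P_{1,2n-2}$. Let $R$ be the corresponding endomorphism. Then $R-L_0$ is the grading operator. Since $\zeta$ commutes with $R$ and $L_0$, the vector $\zeta(\one)$ has degree zero.

The generators $A_j$ and $P_{i,j}$ in \eqref{grA} have degrees $n-1-j$ and $d_i(n-1)-j$. These are non-negative, and they vanish only for $A_{n-1}$ and $P_{1,2n-2}$. Hence $\zeta(\one)=u\one$ for a unique $u\in U(\g)[L_0]$. By naturality, $u$ does not depend on $n$, and $\zeta=u$ on every smooth module. As $\zeta$ commutes with $\g$, we have $u\in\mathcal{Z}[L_0]$.

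View $u$ as a polynomial $u(\lambda,\delta)$ in a highest weight for $\g$ and an eigenvalue of $L_0$. Let $v$ generate an affine Verma module, with weight $(\lambda,\delta_\lambda)$, and let $\theta$ be the highest root. For $p\geq1$ and $q\geq0$, the non-zero vector $(e_\theta z^{-1})^{p-1}(e_\theta z^{-1-q})v$ is a highest weight vector for $\g$. Since $\zeta$ is a scalar on the Verma module,
\[
u(\lambda+p\theta,\delta_\lambda+p+q)=u(\lambda,\delta_\lambda).
\]
So $u$ does not depend on $\delta$ and is constant in the direction $\theta$. By invariance under the shifted Weyl group action, it is constant.

For $s>1$, apply $\zeta$ to a tensor product $M_1\otimes M'$, where $M_1$ is attached to $x_1$. Its matrix coefficients with respect to $M'$ are natural in $M_1$, hence scalar. So $\zeta=1\otimes\zeta'$, and $\zeta'$ is a scalar by induction. Every smooth module is a quotient of a sum of such tensor products.
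\end{proof}

\section{Connection with global differential operators}

\subsection{The localization complex}
For a smooth module $M$, let $C(M)$ be the Chevalley complex of $\cG$, with $\Lambda^p\cG\otimes M$ in cohomological degree $-p$. Its cohomology sheaf in degree zero is $\Delta(M)$. The diagonal action of $\hat\g$ commutes with the differential. Let $C_{\leq p}(M)$ be the subcomplex formed by the exterior powers of degree at most $p$.

\begin{definition}
We define $F^i(M)=\varinjlim_p\mathbb{H}^i(\Bh,C_{\leq p}(M))$, filtered by the images of the terms of the limit. It is a $U_k$-module, functorial in $M$. We again write $\iota:M\to F^0(M)$ for the map $v\mapsto1\otimes v$.
\end{definition}

The scheme $\Bh$ is not quasi-compact, so we need a preliminary observation. The map $\Bh\to\Bun_G$ is affine and flat. A flat quasi-coherent sheaf on a smooth stack has no local cohomology in degrees below the codimension of the support. By Lemma \ref{LemmaCodim}(3) we obtain:
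\begin{itemize}
\item[$(*)$] In a given degree, the hypercohomology of a complex of flat quasi-coherent sheaves placed in degrees $[-p,0]$ can be computed on a quasi-compact $G_O$-stable open subset of $\Bh$. This subset depends only on the degree and on $p$.
\end{itemize}
Consequently, hypercohomology commutes with filtered colimits of such complexes. If the complex is equivariant under a level group, its hypercohomology is an algebraic representation of that group.

\begin{lemma}\label{LemmaTrivial}
Let $V^{p,q}=H^q(\Bh,\Lambda^p\cG)$. Then $L\g$ acts by zero on $V^{p,q}$. Moreover, $V^{p,q}=0$ for $q>p$.
\end{lemma}

\begin{proof}
Fix a marked point, with coordinate $z$. By $(*)$, $V^{p,q}$ is an algebraic representation of $G[[z]]$. So $\mathfrak{t}$ acts semisimply, and elements of $z\g[[z]]$ act locally nilpotently. The group $G(\C((z)))$ also acts, compatibly with the Lie algebra. Every root vector $e_\alpha z^j$ is conjugate under this group to an element of $z\g[[z]]$, so it acts locally nilpotently.

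Let $v\neq0$ have weight $\lambda$. For large $N$ it is killed by all the $e_\alpha z^N$. The elements $e_\alpha z^N$, $\alpha^\vee$, $e_{-\alpha}z^{-N}$ span a copy of $\mathfrak{sl}_2$ in $L\g$, and $v$ is a highest weight vector of a finite-dimensional representation of it. Thus $\langle\lambda,\alpha^\vee\rangle\geq0$ for every root, positive or negative, and $\lambda=0$. The kernel of the action is an ideal containing $\mathfrak{t}$, hence it contains $\g((z))$.

For the second claim, let $Y^{(p)}$ be the symmetric power of $Y$. The ring $\cO(Y^{(p)})$ acts on $\Lambda^p\cG$ and on $\Omega^p$. The line bundle $\omega^{\boxtimes p}$ descends to $Y^{(p)}$, and $\Omega^p$ is the tensor product of $\Lambda^p\cG$ with the corresponding invertible module. The same relation holds in cohomology, and Theorem \ref{TheoFGT} applies.
\end{proof}

\begin{lemma}\label{LemmaKoszul}
If $K$ is admissible, then $F^i(\M_K)=H^i(\Bh,\Delta(\M_K))$ for all $i$. Moreover, $\gr\D_k$ is the sheaf of functions on $T^*\Bun_K$, and this stack is a local complete intersection.
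\end{lemma}

\begin{proof}
Filter $C(\M_K)$ by the bounded subcomplexes $C^{(m)}=\bigoplus_p\Lambda^p\cG\otimes\M_K^{\leq m-p}$. The associated graded complex is the symmetric algebra of the complex of flat sheaves
\[
\cG\longrightarrow\cO\otimes(L\g/\mathfrak{k}),
\]
which is the pull-back of the tangent complex of $\Bun_K$. Locally the tangent complex is quasi-isomorphic to a complex $T^{-1}\to T^0$ of vector bundles of finite rank. The symmetric algebra of the latter is the Koszul complex of the equations defining $T^*\Bun_K$ in the dual of $T^0$. By admissibility these equations form a regular sequence.

Hence $C^{(m)}$ is a resolution of $\Delta^{\leq m}$, and $\gr\D_k$ is as claimed. Finally, $(*)$ gives
\[
F^i(\M_K)=\varinjlim_p\varinjlim_m\mathbb{H}^i(\Bh,C^{(m)}_{\leq p})=\varinjlim_m\mathbb{H}^i(\Bh,C^{(m)})=\varinjlim_mH^i(\Bh,\Delta^{\leq m}).\qedhere
\]
\end{proof}

\subsection{Reduction to simple poles}
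\begin{proposition}[Universal multiplicities]\label{PropMult}
There are vector spaces $E^i_p$, independent of $M$, and isomorphisms of $\hat\g$-modules
\[
\gr_pF^i(M)\simeq E_p^i\otimes M,
\]
natural in the smooth module $M$. The map $\iota$ takes values in the lowest step $E_0^0\otimes M$. It is given by $v\mapsto\epsilon\otimes v$ for a fixed $\epsilon\in E_0^0$.
\end{proposition}

\begin{proof}
Consider the spectral sequence of the filtration by $p$. Its differentials are $\hat\g$-linear and natural in $M$. By $(*)$, its first page is $V^{p,q}\otimes M$, in total degree $q-p$. By Lemma \ref{LemmaTrivial}, $\hat\g$ acts only on the factor $M$.

Suppose that the $r$-th page is naturally $V_r\otimes M$ for a bigraded vector space $V_r$. For $w\in V_r$ and $\beta\in V_r^*$, the map
\[
v\longmapsto(\beta\otimes1)\,d_r(w\otimes v)
\]
is an endomorphism of the identity functor. It is a scalar by Corollary \ref{CoroCentre}. Hence $d_r=d\otimes1$ for a differential $d$ of $V_r$ that does not depend on $M$. The next page is then $H(V_r,d)\otimes M$.

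The differential $d_r$ lowers $p$ by $r$, so it vanishes on the $p$-th column when $r>p$. The direct limit of these columns is $\gr_pF^\bullet(M)$, which therefore has the required form. The vector $\epsilon$ is the class of $1\in V^{0,0}$.
\end{proof}

It remains to compute the multiplicities on a single module. For this we use framings at several points.

\begin{proposition}[Case of simple poles]\label{PropTame}
Let $s\geq4$ be even and let $D=x_1+\dots+x_s$. Every $G^s$-invariant element of $H^0(\Bun_{K_D},\D_k)$ belongs to $\iota(\mathcal{Z}^{\otimes s})$.
\end{proposition}

\begin{proof}
See Appendix \ref{AppTame}. We compare the operator with a critical operator having the same symbol. This lifts the Hamiltonian vector field of the symbol to $\cL$, which forces it to vanish on the Hitchin fibres.
\end{proof}

\subsection{Main theorem}
\begin{theorem}[Global operators are local]\label{TheoMain}
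Let $k\neq-h^\vee$, let $X$ have any genus, and let $K$ be an admissible level group.
\begin{enumerate}
\item The map \eqref{iota} is an isomorphism, and $H^i(\Bh,\Delta(\M_K))=0$ for $i>0$.
\item The homomorphism
\begin{equation}
\End_{\hat\g}(\M_K)^{\mathrm{op}}\longrightarrow H^0(\Bun_K,\D_k)
\end{equation}
is an isomorphism of algebras. For all $i$, $H^i(\Bun_K,\D_k)$ is isomorphic to the algebraic group cohomology $H^i(K,\M_K)$.
\item For every smooth module $M$, the map $\iota:M\to F^0(M)$ is an isomorphism and $F^i(M)=0$ for $i\neq0$.
\end{enumerate}
\end{theorem}

\begin{proof}
\emph{Step 1: degree zero, for even $s\geq4$.} Let $D=x_1+\dots+x_s$, $\M=\M_{K_D}$ and $N=F^0(\M)$. By Lemmas \ref{LemmaCodim} and \ref{LemmaKoszul}, $N=H^0(\Bh,\Delta(\M))$.

The algebra $U(\g)^{\otimes s}$ acts on $\M$ on the right, and hence on $N$. By Proposition \ref{PropMult}, $N$ has an exhaustive filtration by sub-bimodules with quotients $E_p^0\otimes\M$, $p\geq0$. The adjoint action of $G_O$ on $\M$ induces an action on $N$, which is algebraic by $(*)$. Its derivative is $v\mapsto\xi v-v\,\xi(0)$. In particular $N$ is smooth.

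Consider the operator
\[
\Theta v=\sum_\nu\Big(L_0^{(\nu)}v-\frac1{2(k+h^\vee)}\sum_av\,\big(J_a^{(\nu)}\big)^2\Big).
\]
It commutes with $G^s$ and satisfies $[\Theta,bz_\nu^j]=-j\,bz_\nu^j$. On $\M$ it is diagonalizable, with non-negative integer eigenvalues and kernel $U(\g)^{\otimes s}$. So it is locally finite on $N$, with non-negative integer eigenvalues.

Let $N^\circ$ be the space of $G^s$-invariants in the generalized kernel of $\Theta$ on $N$. Both operations are exact, so
\begin{equation}\label{grN}
\gr_pN^\circ=E_p^0\otimes\mathcal{Z}^{\otimes s}.
\end{equation}
Positive modes lower the eigenvalues of $\Theta$, so they kill $N^\circ$. Thus $N^\circ$ consists of $G^s$-invariant elements of $H^0(\Bun_{K_D},\D_k)$. By Proposition \ref{PropTame}, it is contained in $\epsilon\otimes\mathcal{Z}^{\otimes s}$.

Comparing with \eqref{grN} gives $E_p^0=0$ for $p>0$ and $E_0^0=\C\epsilon$. We have $\epsilon\neq0$, because $\iota(\one)$ is the identity operator. Hence $\iota:M\to F^0(M)$ is an isomorphism for every $M$. By Lemma \ref{LemmaKoszul}, so is \eqref{iota}.

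\emph{Step 2: degree zero, for any $s$.} Add $t$ marked points so that Step 1 applies. Let $\Bh'$ be the new scheme and $K'=K\times G[[z]]^t$. Then $\Bun_{K'}=\Bun_K$, so $K'$ is admissible. We have $\M_{K'}=\M_K\otimes\mathbb{V}^{\otimes t}$, where $\mathbb{V}$ is the vacuum module. Since $\Bh'$ is a $G[[z]]^t$-torsor over $\Bh$,
\[
H^0(\Bh,\Delta(\M_K))=H^0(\Bh',\Delta(\M_{K'}))^{G[[z]]^t}=\M_K\otimes\big(\mathbb{V}^{G[[z]]}\big)^{\otimes t}.
\]
An invariant vector of $\mathbb{V}$ is killed by $L_0$, so it is a multiple of the vacuum. Thus \eqref{iota} is an isomorphism. Proposition \ref{PropMult} then gives the same values of $E_p^0$ as in Step 1, and $F^0(M)=M$ for every $M$.

\emph{Step 3: other degrees.} For $i>0$, the first page of the spectral sequence vanishes in total degree $i$ by Lemma \ref{LemmaTrivial}. So $F^i=0$. For $i<0$ we have $F^i(\M_K)=0$ by Lemma \ref{LemmaKoszul}. Hence all $E^i_p$ vanish and again $F^i=0$. This proves (1) and (3).

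The first claim of (2) follows from (1) by taking $K$-invariants. For the second, use the descent spectral sequence
\[
H^p\big(K,H^q(\Bh,\Delta^{\leq m})\big)\Longrightarrow H^{p+q}(\Bun_K,\D_k^{\leq m}).
\]
In any finite range of degrees it can be formed on a quasi-compact open subset, because $C^{(m)}$ is a bounded $K$-equivariant flat resolution of $\Delta^{\leq m}$. Pass to the limit in $m$ and apply (1).
\end{proof}

\begin{corollary}[Fedorov's conjecture]\label{CoroFedorov}
Let $\g=\mathfrak{n}_-\oplus\mathfrak{t}\oplus\mathfrak{n}$ and $N\geq1$. Let $G_+$ be the level group with Lie algebra $z^N(\mathfrak{n}_-\oplus\mathfrak{n})\oplus z^{N+1}\g[[z]]$. Consider the stack of $G$-bundles on $\mathbb{P}^1$ with a $G_+$-level structure at $0$ and a framing at $\infty$. For every $k\neq-h^\vee$, its algebra of global differential operators is
\[
\End_{\hat\g}(\M_{G_+})^{\mathrm{op}}\otimes U(\g).
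\]
\end{corollary}

\begin{proof}
The level group is contained in $K_D$ with $D=0+\infty$, so it is admissible. Apply Theorem \ref{TheoMain}, and note that $\A_1=U(\g)$ by Theorem \ref{TheoLocal}.
\end{proof}

The statement in \cite[\S2.7]{Fed} mentions only the first factor, so it does not hold literally. It holds as soon as the framing at infinity is counted as part of the level structure.

\begin{corollary}[Level structure along a divisor]\label{CoroExplicit}
Let $D=\sum_\nu n_\nu x_\nu$ with all $n_\nu\geq1$ and $\deg D\geq2-g$. For $k\neq-h^\vee$,
\[
H^0(\Bun_{K_D},\D_k)=\A_{n_1}\otimes\dots\otimes\A_{n_s}.
\]
This algebra is free over $\bigotimes_\nu U(\g_{n_\nu})$, with a basis given by the ordered monomials in the $\ell(\deg D-s)$ Hamiltonians \eqref{Toeplitz}. It is a Noetherian domain, and it depends neither on the curve nor on the positions of the points.
\end{corollary}

\begin{proof}
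Combine Lemma \ref{LemmaCodim} with Theorems \ref{TheoLocal} and \ref{TheoMain}.
\end{proof}

\begin{remark}[Beilinson--Bernstein form]
A differential operator on $\Bh$ is a compatible system of operators defined on sections of each finite level. The global ones therefore form the space $\varprojlim_DH^0(\Bh,\Delta(\M_{K_D}))$. By Theorem \ref{TheoMain}, this is the completed enveloping algebra $\varprojlim_D\M_{K_D}$. This is an analogue, for an arbitrary curve, of the description of global operators on a flag variety \cite{BB}.
\end{remark}

\begin{remark}
The isomorphism does not always preserve the order. Take $X=\mathbb{P}^1$ with marked points $0$ and $\infty$. The element $(L_0^{(0)}-L_0^{(\infty)})\one$ of $\A_{K_D}$ has order two, but the quadratic symbol of its image vanishes by the residue theorem. This is one reason why we do not compare the two graded algebras directly.
\end{remark}

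\section{Conclusion and outlooks}
At a non-critical level, the global differential operators on $\Bun_K$ are exactly the endomorphisms of $\M_K$. For a level structure along a divisor, they are generated by the changes of trivialization and by one Hamiltonian for each irregular time. Several questions remain.
\begin{itemize}
\item Theorem \ref{TheoMain} applies to all admissible level groups, but Theorem \ref{TheoLocal} gives generators only for the groups $K_D$. For other groups, the locus where the leading coefficient is not regular may contain a divisor, and the extension argument of Appendix \ref{AppLocal} does not apply.
\item We have found a basis of $\A_n$, but not closed formulas for all the commutators of the $H_{i,r}$.
\item The higher cohomology of $\D_k$ is reduced to the local groups $H^i(K,\M_K)$, which we have not computed.
\end{itemize}

\appendix

\section{Proof of Theorem \ref{TheoLocal}}\label{AppLocal}
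Let $K_n\subset G[[z]]$ be the subgroup of elements congruent to $1$ modulo $z^n$. It acts on $A(z)$ by conjugation, and the symbol of an element of $\A_n$ is $K_n$-invariant.

\subsection{Invariant symbols}
\begin{lemma}\label{LemmaInv}
The $K_n$-invariant polynomial functions of $A(z)$ form a polynomial ring. Its generators are the coordinates of $A_0,\dots,A_{n-1}$ and the $P_{i,j}$ with $j\geq n$.
\end{lemma}

\begin{proof}
This is a standard consequence of Kostant's results \cite{Kos}. At a regular element $A_0$, the differential of $(P_1,\dots,P_\ell)$ is surjective with kernel $[\g,A_0]$. The non-regular elements have codimension at least two.

Fix $N\geq n$ and consider the map
\[
(A_0,\dots,A_N)\longmapsto\big(A_0,\dots,A_{n-1},(P_{i,j})_{n\leq j\leq N}\big).
\]
For $j\geq1$, $P_{i,j}$ is the sum of $(\nabla P_i(A_0),A_j)$ and a polynomial in $A_0,\dots,A_{j-1}$. Hence the map is smooth and surjective over the locus where $A_0$ is regular.

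Conjugation by $\exp(bz^j)$ fixes $A_0,\dots,A_{j-1}$ and adds $[b,A_0]$ to $A_j$. By induction on $j$, each fibre over this locus is a single $K_n$-orbit. An invariant function therefore descends to this locus. Since the complement has codimension at least two, it extends to a polynomial on the target.
\end{proof}

\subsection{Comparison with the critical level}
Let $v\in\A_n$ have order $m$ and symbol $f$. By Lemma \ref{LemmaInv} and Theorem \ref{TheoFF}, there is an invariant vector $v_c$ at the critical level with the same order and symbol. We identify the modules at the two levels through a PBW basis. Let $f_1$ be the symbol of order $m-1$ of $v-v_c$.

Take $\xi\in z^n\g[[z]]$, and compute $\xi v_c$ with $\mathbf{c}$ treated as a variable of order one. The result has total order at most $m$. The coefficient of $\mathbf{c}$ has order at most $m-1$, and its symbol is $\partial_\xi f$, the derivative of $f$ in the direction $\delta\phi=d\xi$. The coefficients of higher powers of $\mathbf{c}$ have lower order.

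Now subtract the equation $\xi v_c=0$ at the critical level from the equation $\xi v=0$ at level $k$. In order $m-1$ we get
\begin{equation}\label{Obstruction}
\xi\cdot f_1+(k+h^\vee)\,\partial_\xi f=0,
\end{equation}
where $\xi\cdot f_1$ is the derivative of $f_1$ in the direction $[\phi,\xi]$. It follows that $\partial_\xi f$ vanishes at every $A(z)$ commuting with $\xi$.

\subsection{The Toeplitz system}
Suppose that $A_0$ is regular semisimple. Then $A(z)=\Ad_{\gamma(z)}a(z)$ with $\gamma\in G[[z]]$ and $a(z)=\sum_ja_jz^j\in\mathfrak{t}[[z]]$. For $\tau\in z^n\mathfrak{t}[[z]]$, the element $\xi=\Ad_\gamma\tau$ commutes with $A$. By \eqref{Higgs}, the direction $\delta\phi=d\xi$ is
\[
\delta A=z^n\big(\Ad_\gamma\tau'+[\gamma'\gamma^{-1},\xi]\big).
\]
It does not change $A_0,\dots,A_{n-1}$. Since $\nabla P_i(A)$ commutes with $\xi$, the bracket does not contribute to the variation of $P_i(A)$. Thus
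\begin{equation}\label{Variation}
\sum_j\delta P_{i,j}\,z^j=\big(\nabla P_i(a(z)),\,z^n\tau'(z)\big).
\end{equation}

The series $z^n\tau'$ is an arbitrary element of $z^{2n-1}\mathfrak{t}[[z]]$. In terms of coefficients, \eqref{Variation} is a block lower-triangular Toeplitz system. Its diagonal block is the Jacobian of $(P_1,\dots,P_\ell)|_{\mathfrak{t}}$ at $a_0$, which is invertible. So $\delta P_{i,j}=0$ for $j\leq2n-2$, while the $\delta P_{i,j}$ with $j\geq2n-1$ can be chosen freely.

Write $f$ in terms of the generators of Lemma \ref{LemmaInv}. We have shown that $\partial f/\partial P_{i,j}=0$ for $j\geq2n-1$ on a dense set, hence everywhere. So $f$ belongs to the right-hand side of \eqref{grA}. The statement on ordered monomials follows from Proposition \ref{PropH} by induction on the order. \qed

\section{Proof of Proposition \ref{PropTame}}\label{AppTame}

\subsection{The symbol is a Hitchin Hamiltonian}
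We have $\mathcal{M}=[T^*\Bun_{K_D}/G^s]$. Let $\mathcal{N}\subset\Bun_{K_D}$ be the open substack where $H^0(\ad\cP(-D))=0$. It is a smooth connected Deligne--Mumford stack. By Lemma \ref{LemmaCodim}(1), the complement of $T^*\mathcal{N}$ in $T^*\Bun_{K_D}$ has codimension at least $s+g-2\geq2$. By Lemma \ref{LemmaKoszul}, $T^*\Bun_{K_D}$ is a local complete intersection. Hence $\mathcal{M}$ is reduced and irreducible.

Let $e$ be a $G^s$-invariant global operator of order $m$. Its symbol $f$ is a function on $\mathcal{M}$. By Theorem \ref{TheoHitchin}, $f$ is constant on the general fibre of $\chi$. Restricting $f$ to a section of $\chi$, we see that it is the pull-back of a weighted homogeneous polynomial on $\mathcal{H}$.

The linear functions on $\mathcal{H}$ are spanned by the Laurent coefficients $P_{i,j}$ at $x_1$. By Theorem \ref{TheoFF}, there is a $G^s$-invariant global operator $e_c$ at the critical level, of order $m$ and with symbol $f$. The same theorem shows that the functions on $\mathcal{H}$ Poisson commute. So the Hamiltonian vector field $\xi_f$ on $T^*\mathcal{N}$ is tangent to the fibres of the Hitchin map.

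\subsection{Lifting the Hamiltonian vector field}
An \'etale local trivialization $\sigma$ of $\cL$ on $\mathcal{N}$ turns $e$ and $e_c$ into ordinary differential operators. Let $f_\sigma$ be the symbol of order $m-1$ of their difference. Replacing $\sigma$ by $u\sigma$ conjugates them by $u^k$ and $u^{-h^\vee}$ respectively. Therefore
\[
f_{u\sigma}=f_\sigma+(k+h^\vee)\,\frac{\xi_f(u)}{u}.
\]
It follows that
\begin{equation}\label{Lift}
\psi\,\sigma\longmapsto\Big(\xi_f(\psi)+\frac{f_\sigma}{k+h^\vee}\,\psi\Big)\sigma
\end{equation}
is a well-defined lift of $\xi_f$ to the pull-back of $\cL$ to $T^*\mathcal{N}$. This lift is $G^s$-invariant.

Let $B$ be the abelian variety attached to a general fibre of $\chi$. Outside a subset of codimension at least two, $\xi_f$ and \eqref{Lift} induce a vector field on $B$ and a lift of it to $\cL|_B$. Both extend to all of $B$ by Hartogs' theorem.

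\subsection{Non-degeneracy of the determinant bundle}
We claim that $\cL$ has positive degree on every smooth complete curve $C$ with a non-constant map to $B$. This is well known, and we recall the argument. On $\tilde X\times C$, the bundle $\ad\cP$ is an iterated extension of the $L_\alpha$ and of trivial bundles. The Grothendieck--Riemann--Roch theorem gives
\[
2h^\vee\,|W|\,\deg(\cL|_C)=-\frac12\sum_\alpha c_1(L_\alpha)^2,
\]
where $W$ is the Weyl group.

The degrees of the $L_\alpha$ on $\{\tilde x\}\times C$ define a coweight, which does not depend on $\tilde x$ because $\tilde X$ is connected. Over a point where $\phi$ is regular semisimple, replacing $\tilde x$ by $w\tilde x$ transforms this coweight by $w$. So it is $W$-invariant, hence zero. By the Hodge index theorem, $c_1(L_\alpha)^2\leq0$, with equality only if the induced map $C\to\mathrm{Pic}(\tilde X)$ is constant. By Theorem \ref{TheoHitchin}(2), this cannot happen for all $\alpha$. The claim follows.

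The translations of $B$ preserving $\cL$ form a closed subgroup, and $\cL$ is numerically trivial on its neutral component. By the claim, this subgroup is finite. A vector field that lifts to $\cL$ belongs to its Lie algebra. Hence the vector field induced by $\xi_f$ on $B$ is zero.

\subsection{End of the proof}
At a general point of $T^*\mathcal{N}$, the vector $\xi_f$ is thus tangent to the $G^s$-orbit. Equivalently, $df$ vanishes on the kernel of the differential of the moment map $(\Res_{x_\nu}\phi)_\nu$.

Let $\mathcal{H}_0\subset\mathcal{H}$ be the subspace of sections vanishing on $D$, and take $\eta\in\mathcal{H}_0$. Since $\chi$ is smooth at our point, $\eta$ lifts to a tangent vector to $T^*\mathcal{N}$. This vector preserves the $P_i(\Res_{x_\nu}\phi)$ to first order. The residues are regular, so it moves them along their adjoint orbits. After subtracting a vector tangent to the $G^s$-orbit, we may assume that it fixes them. Hence $df(\eta)=0$.

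So $f$ is a polynomial on $\mathcal{H}/\mathcal{H}_0$, that is, a polynomial in the $P_i(\Res_{x_\nu}\phi)$. It is the symbol of $\iota(u)$ for some $u\in\mathcal{Z}^{\otimes s}$ of order $m$. The operator $e-\iota(u)$ is invariant and has lower order, and we conclude by induction on $m$. \qed

\section{Examples}

\subsection{The case of $\mathfrak{sl}_2$}
For the quadratic invariant we have $C_{1,j}=A_j$, so that
\[
H_{1,r}=\sum_{u=0}^r\sum_a(J_az^{-1-u})(J_az^{n-1-r+u})\one\equiv(k+h^\vee)L_{n-2-r}\one\pmod{U(\g_n)\one}.
\]
For $\g=\mathfrak{sl}_2$, the algebra $\A_n$ is therefore generated by $\g_n$ and by $L_0\one,\dots,L_{n-2}\one$.

In the notation of Appendix \ref{AppLocal}, and up to normalization, $a_0,\dots,a_{n-2}$ are the irregular times of \cite{MA} and $a_{n-1}$ is the exponent of formal monodromy. The coefficients $a_n,\dots,a_{2n-2}$ are the spectral invariants. Expanding $\frac12(a(z),a(z))$ gives
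\[
\begin{pmatrix}P_{1,n}\\\vdots\\P_{1,2n-2}\end{pmatrix}
=\begin{pmatrix}a_0&&0\\\vdots&\ddots&\\a_{n-2}&\dots&a_0\end{pmatrix}
\begin{pmatrix}a_n\\\vdots\\a_{2n-2}\end{pmatrix}
+\text{terms in }a_1,\dots,a_{n-1},
\]
which is the Toeplitz relation of \cite[\S5.2]{MA}. The first coefficient excluded by Theorem \ref{TheoLocal} is $P_{1,2n-1}$. It is the Hamiltonian that moves the pole.

\subsection{A double pole for $\mathfrak{sl}_N$}
Let $\g=\mathfrak{sl}_N$ and $n=2$. Write $J[j]=\sum_aJ_a\otimes J_az^j$, an $N\times N$ matrix with entries in $U_k$. Up to constant factors, the Hamiltonians \eqref{Toeplitz} are
\[
\operatorname{tr}\big(J[-1]\,J[1]^{d-1}\big)\one,\qquad d=2,\dots,N.
\]
Consider $SL_N$-bundles trivialized along the divisor $2x$, on any curve. By Corollary \ref{CoroExplicit}, for $k\neq-N$ the global operators are generated by these $N-1$ elements and by the entries of $J[0]$ and $J[1]$.

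\addcontentsline{toc}{section}{References}
\begin{thebibliography}{99}
\bibitem{AB} M.~F.~Atiyah and R.~Bott. The Yang--Mills equations over Riemann surfaces. \emph{Philos. Trans. Roy. Soc. London A}, 308, 1983.
\bibitem{BB} A.~Beilinson and J.~Bernstein. Localisation de $\g$-modules. \emph{C. R. Acad. Sci. Paris}, 292, 1981.
\bibitem{BD} A.~Beilinson and V.~Drinfeld. Quantization of Hitchin's integrable system and Hecke eigensheaves. Preprint.
\bibitem{BHH} M.~Bertola, J.~Harnad and J.~Hurtubise. Hamiltonian structure of rational isomonodromic deformation systems. \emph{J. Math. Phys.}, 64, 2023.
\bibitem{Boa} P.~Boalch. $G$-bundles, isomonodromy and quantum Weyl groups. \emph{Int. Math. Res. Not.}, no.~22, 2002.
\bibitem{CFRW} D.~Calaque, G.~Felder, G.~Rembado and R.~Wentworth. Wild orbits and generalised singularity modules: stratifications and quantisation. arXiv:2402.03278.
\bibitem{CRY} M.~Chaffe, G.~Rembado and D.~Yamakawa. Wild genus-zero quantum de Rham spaces. arXiv:2510.17666.
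\bibitem{DG} R.~Donagi and D.~Gaitsgory. The gerbe of Higgs bundles. \emph{Transform. Groups}, 7, 2002.
\bibitem{Fal} G.~Faltings. Stable $G$-bundles and projective connections. \emph{J. Algebraic Geom.}, 2, 1993.
\bibitem{Fed} R.~M.~Fedorov. Irregular Wakimoto modules and the Casimir connection. \emph{Selecta Math.}, 16, 2010. arXiv:0812.4472.
\bibitem{FF} B.~Feigin and E.~Frenkel. Affine Kac--Moody algebras at the critical level and Gelfand--Dikii algebras. \emph{Int. J. Mod. Phys. A}, 7, Suppl.~1A, 1992.
\bibitem{FR} G.~Felder and G.~Rembado. Singular modules for affine Lie algebras, and applications to irregular WZNW conformal blocks. \emph{Selecta Math.}, 29, 2023.
\bibitem{FGT} S.~Fishel, I.~Grojnowski and C.~Teleman. The strong Macdonald conjecture and Hodge theory on the loop Grassmannian. \emph{Ann. of Math.}, 168, 2008.
\bibitem{Fre} E.~Frenkel. \emph{Langlands correspondence for loop groups}. Cambridge University Press, 2007.
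\bibitem{FBZ} E.~Frenkel and D.~Ben-Zvi. \emph{Vertex algebras and algebraic curves}. Second edition, American Mathematical Society, 2004.
\bibitem{FT} E.~Frenkel and C.~Teleman. Geometric Langlands correspondence near opers. \emph{J. Ramanujan Math. Soc.}, 28A, 2013.
\bibitem{Gin} V.~Ginzburg. The global nilpotent variety is Lagrangian. \emph{Duke Math. J.}, 109, 2001.
\bibitem{Hit} N.~Hitchin. Flat connections and geometric quantization. \emph{Comm. Math. Phys.}, 131, 1990.
\bibitem{JMU} M.~Jimbo, T.~Miwa and K.~Ueno. Monodromy preserving deformation of linear ordinary differential equations with rational coefficients, I. \emph{Physica D}, 2, 1981.
\bibitem{Kos} B.~Kostant. Lie group representations on polynomial rings. \emph{Amer. J. Math.}, 85, 1963.
\bibitem{LS} Y.~Laszlo and C.~Sorger. The line bundles on the moduli of parabolic $G$-bundles over curves and their sections. \emph{Ann. Sci. \'Ec. Norm. Sup\'er.}, 30, 1997.
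\bibitem{MA} O.~Marchal and M.~Alameddine. Isomonodromic and isospectral deformations of meromorphic connections: the $\mathfrak{sl}_2(\C)$ case. arXiv preprint, June 2023.
\bibitem{Ngo} B.~C.~Ng\^o. Le lemme fondamental pour les alg\`ebres de Lie. \emph{Publ. Math. IH\'ES}, 111, 2010.
\bibitem{Sun} J.~Sun. Irregular modules, quantum isomonodromy, and the irregular KZ--BPZ correspondence. arXiv:2612.06809.
\bibitem{Tel} C.~Teleman. Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve. \emph{Invent. Math.}, 134, 1998.
\end{thebibliography}

\end{document}
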